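\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Non-linearizable finite group actions on affine quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
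We give a negative answer to the linearization problem for smooth complex affine quadrics in every dimension $n\geq3$. For every even $m$, the quadric $Q_{n}$ has uncountably many conjugacy classes of automorphisms of order $m$ which contain no orthogonal transformation. In particular the variety $\mathrm{SL}_{2}(\CC)$ has non-linearizable involutions. We also prove that every nontrivial finite group acts in a non-linearizable way on all quadrics of sufficiently large dimension. These actions are obtained by regluing a linear action along disjoint divisors, and they are distinguished from linear actions by the fact that they normalize no $\Ga$-action.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{affine quadric} $Q_{n}$ is the hypersurface $\{q=1\}\subset\CC^{n+1}$, where $q$ is a nondegenerate quadratic form. It is the complexification of the sphere $S^{n}$. An algebraic action of a reductive group on $Q_{n}$ is \emph{linearizable} if it is conjugate in $\Aut(Q_{n})$ to an action by elements of $\mathrm{O}_{n+1}(\CC)$. The linearization problem for quadrics asks whether this is always the case.

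This problem was studied by Doebeli \cite{Do1,Do2}, who linearized the actions with one-dimensional quotient which have the orbit types and slice representations of a linear action. For finite groups the answer is positive when $n\leq2$, see Remark \ref{rem:low}. For $Q_{3}\simeq\mathrm{SL}_{2}(\CC)$, Bisi, Furter and Lamy \cite{BFL} proved that every finite group of \emph{tame} automorphisms is linearizable. To our knowledge, no non-linearizable action of a finite group on a quadric was known, in any dimension.

The same problem for affine spaces is classical \cite{Kr}. The counterexamples of \cite{Sch,Kn,MMP} are equivariant vector bundles over representations. The recent counterexamples $X\times\Aff^{1}\simeq\Aff^{n}$ to cancellation \cite{OAI,ADWW} give further ones, with cyclic groups acting on the second factor. These constructions do not apply to quadrics: since $H_{n}(Q_{n},\ZZ)\neq0$, the quadric is not a vector bundle over an affine variety of smaller dimension. We prove the following result.

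\begin{mainthm}
1) Let $n\geq3$ and let $m\geq2$ be even. Then $\Aut(Q_{n})$ contains uncountably many conjugacy classes of non-linearizable elements of order $m$.

2) Every nontrivial finite group $G$ has a faithful non-linearizable action on $Q_{n}$ for every $n\geq2|G|+2$.
\end{mainthm}

Thus all finite group actions on $Q_{n}$ are linearizable if and only if $n\leq2$, and the theorem of \cite{BFL} does not extend to the full automorphism group. We make no claim about connected groups, nor about groups of odd order when $3\leq n<2|G|+2$.

We start from a linear action and an equivariant fibration with generic fiber $x_{1}\cdots x_{p}=P(z)$. This fiber has $p$ natural $\Ga$-actions, which are permuted by $G$. We use them to reglue the quadric along $p$ disjoint divisors. The regluings can be undone one after the other, so the variety does not change, but they cannot be undone equivariantly.

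Several of the tools are classical. Shears with poles go back to Nagata \cite{Na}, and their approximation by global shears is familiar from lifting results such as \cite{EMV}. The study of a locally nilpotent derivation through its leading form is due to Makar-Limanov \cite{ML}. Counting multiple roots along its general orbit is a standard complement to it, used for instance in \cite{FZ,OAI}.

Section 1 collects what we need on locally nilpotent derivations. Section 2 contains the regluing construction and a criterion for non-linearizability. We apply it to quadrics in Section 3, and we distinguish conjugacy classes in Section 4.

\section{Preliminaries}

We work over $\CC$, and we let groups act on coordinate rings.

\subsection{Locally nilpotent derivations}

Let $D\neq0$ be a locally nilpotent derivation of a $\CC$-domain $C$, which need not be finitely generated. We use the following standard facts, see \cite{Fr}. The kernel of $D$ is factorially closed. If $F=\Frac(\ker D)$, then the localization of $C$ at $\ker D\setminus\{0\}$ is a polynomial ring $F[T]$ in one variable. The degree in $T$ of $c\in C\setminus\{0\}$ is $\deg_{D}c=\max\{j\mid D^{j}c\neq0\}$.

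We also use two theorems.

i) (Rentschler \cite{Re}) If $K$ is a field of characteristic zero, the kernel of a nonzero locally nilpotent $K$-derivation of $K[a_{1},a_{2}]$ is generated by a coordinate.

ii) (Vasconcelos \cite{Va}) If $C\subset C'$ is an integral extension of $\CC$-domains, a derivation of $C'$ which restricts to a locally nilpotent derivation of $C$ is locally nilpotent.

\begin{defn}
Let a group $G$ act on $C$. A derivation $D$ is \emph{semi-invariant} if $gDg^{-1}\in\CC^{*}D$ for all $g\in G$.
\end{defn}

For a locally nilpotent $D$, this means that $G$ normalizes the corresponding $\Ga$-action.

\subsection{Linear actions on quadrics}

\begin{lem}\label{lem:linear}
Let $G\subset\mathrm{O}_{n+1}(\CC)$ be a finite group, $n\geq2$. Assume that $G$ is cyclic, or that its fixed locus in $Q_{n}$ has dimension at least $2$. Then $\CC[Q_{n}]$ has a nonzero semi-invariant locally nilpotent derivation.
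\end{lem}

\begin{proof}
Put $V=\CC^{n+1}$. We first find linearly independent common eigenvectors $e,e'$ of $G$ with $\langle e,e\rangle=\langle e,e'\rangle=0$. In the second case $V^{G}$ is nondegenerate of dimension at least $3$, and we choose them in $V^{G}$.

Suppose that $G=\langle g\rangle$. An eigenvector of $g$ whose eigenvalue is not $\pm1$ is isotropic. If there is no such eigenvector, some eigenspace has dimension at least $2$, and so contains a nonzero isotropic vector. This gives $e$. We then choose $e'$ in the $g$-stable space $e^{\perp}$, which has dimension $n\geq2$.

The map $y\mapsto\langle y,e\rangle e'-\langle y,e'\rangle e$ is a nonzero nilpotent element of $\mathfrak{so}(V)$, and $G$ multiplies it by scalars. The induced derivation of $\CC[Q_{n}]$ is nonzero because $Q_{n}$ spans $V$.
\end{proof}

\begin{rem}\label{rem:low}
We have $\Aut(Q_{1})=\mathrm{O}_{2}(\CC)$. The group $\Aut(Q_{2})$ is an amalgamated product of $\mathrm{O}_{3}(\CC)$ and of a triangular group $\CC[x]\rtimes(\CC^{*}\times\{\pm1\})$, whose second factor is linear \cite{La}. A finite subgroup is conjugate into one of these two groups. In the triangular group it is conjugate into the linear factor, by averaging. So finite group actions on $Q_{n}$ are linearizable for $n\leq2$.
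\end{rem}

\subsection{The hypersurfaces $x_{1}\cdots x_{p}=P(z)$}\label{sub:hyp}

Let $K=\CC(s_{1},\ldots,s_{k})$ be a rational function field. Let $p\geq2$, $d\geq2$ and $r=pd$, and let $P$ be a monic polynomial of degree $r$ over $K$. The ring
\[
R=K[x_{1},\ldots,x_{p},z]/(x_{1}\cdots x_{p}-P(z))
\]
has a $K$-basis formed by the monomials in which the exponent of $z$ is less than $r$. We filter $R$ by giving degree $d$ to each $x_{i}$, degree $1$ to $z$ and degree $0$ to $K^{*}$. The associated graded ring is the domain
\[
\gr R=K[x_{1},\ldots,x_{p},z]/(x_{1}\cdots x_{p}-z^{r}).
\]
We write $\bar{h}$ for the leading form of $h\in R\setminus\{0\}$, and we omit the bar on monomials. For a subring $A\subset R$, we denote by $\gr A\subset\gr R$ the subring spanned by the leading forms of its elements.

Let $\partial\neq0$ be a $\CC$-derivation of $R$. It is determined by its values on the $s_{j}$, the $x_{i}$ and $z$, so $\deg\partial h-\deg h$ is bounded above. Hence $\partial$ induces a nonzero homogeneous $\CC$-derivation $\bar{\partial}$ of $\gr R$, and $\bar{\partial}\bar{h}$ is either $0$ or the leading form of $\partial h$. In particular $\partial h=0$ implies $\bar{\partial}\bar{h}=0$. If $\partial$ restricts to a locally nilpotent derivation of $A$, then $\bar{\partial}$ restricts to a locally nilpotent derivation of $\gr A$.

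We will also use the following fact, which is proved by induction on the degree.

\begin{lem}\label{lem:basis}
Let $R_{0}\subset R$ be a $K$-subalgebra and let $h_{1},h_{2},e_{1},\ldots,e_{M}\in R_{0}$. Assume that $\bar{h}_{1},\bar{h}_{2}$ are algebraically independent over $K$, and that the $\bar{e}_{j}$ form a basis of $\gr R_{0}$ over $K[\bar{h}_{1},\bar{h}_{2}]$. Then the $e_{j}$ form a basis of $R_{0}$ over $K[h_{1},h_{2}]$, and $\deg\sum c_{j}e_{j}=\max(\deg c_{j}+\deg e_{j})$ for $c_{j}\in K[h_{1},h_{2}]$.\qed
\end{lem}

The next proposition says that no homogeneous $\Ga$-action on the cone treats the variables $x_{i}$ symmetrically. The bound on a transcendence degree in its proof is the computation of the essential dimension of an abelian group \cite{BR}.

\begin{prop}\label{prop:cone}
Let $D\neq0$ be a homogeneous locally nilpotent $K$-derivation of $\gr R$. Then the integers $\deg_{D}x_{i}$ are not all equal. If $p=2$, then $\ker D$ is $K[x_{1}]$ or $K[x_{2}]$.
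\end{prop}

\begin{proof}
Setting $x_{i}=a_{i}^{r}$ and $z=a_{1}\cdots a_{p}$ identifies $\gr R$ with the ring of invariants of
\[
\Gamma=\{(\omega_{1},\ldots,\omega_{p})\in\mu_{r}^{p}\mid\omega_{1}\cdots\omega_{p}=1\}
\]
in $K[a]=K[a_{1},\ldots,a_{p}]$. The unique extension of $D$ to $K(a)$ commutes with $\Gamma$. With $\hat{a}_{i}=\prod_{j\neq i}a_{j}$, we have
\[
Da_{i}=\frac{Dx_{i}}{ra_{i}^{r-1}}=\frac{Dz}{\hat{a}_{i}}-a_{i}\sum_{j\neq i}\frac{Dx_{j}}{rx_{j}}.
\]
So $Da_{i}$ lies in $K[a][1/a_{i}]\cap K[a][1/\hat{a}_{i}]=K[a]$. Thus $D$ is a derivation of $K[a]$, homogeneous for the standard grading. It is locally nilpotent by the theorem of Vasconcelos. Its kernel $N\subset K[a]$ is graded, $\Gamma$-stable, and of transcendence degree $p-1$ over $K$.

Suppose that $p=2$. By Rentschler's theorem, $N$ is generated by a coordinate. This coordinate can be chosen homogeneous, and it is then a linear form. It is an eigenvector of $\Gamma$, which acts on $a_{1}$ and $a_{2}$ by distinct characters because $r\geq4$. So $N$ is $K[a_{1}]$ or $K[a_{2}]$, and both assertions follow.

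Suppose now that $p\geq3$ and that the $\deg_{D}x_{i}$ are all equal. Then the $\deg_{D}a_{i}$ have a common value $\ell\geq1$, and $c_{i}=D^{\ell}a_{i}/\ell!$ is nonzero for every $i$. Consider the prime ideal
\[
\mathfrak{a}=\{h\in K[a]\mid h(c_{1},\ldots,c_{p})=0\}.
\]
Let $h\in N$ be homogeneous of degree $j>0$. Taking the coefficient of $T^{j\ell}$ in the identity
\[
h(\exp(TD)a_{1},\ldots,\exp(TD)a_{p})=h
\]
gives $h\in\mathfrak{a}$.

The group $\Gamma$ acts on $c_{i}$ and on $a_{i}$ by the same character. So the lexicographic leading exponents of $c_{1},\ldots,c_{p}$ generate a subgroup of $\ZZ^{p}$ which surjects onto the character group $(\ZZ/r)^{p-1}$ of $\Gamma$. At least $p-1$ of these exponents are therefore linearly independent, and the corresponding $c_{i}$ are algebraically independent.

It follows that $\mathfrak{a}$ has height one, say $\mathfrak{a}=(h_{0})$. Then $h_{0}$ divides every homogeneous element of positive degree of $N$. Since $N$ is factorially closed, induction on the degree gives $N=K[h_{0}]$. This contradicts $p-1\geq2$.
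\end{proof}

\section{A criterion for non-linearizability}

In this section $G$ is a finite group and $X=\Spec(B)$ is an irreducible affine $G$-variety.

\begin{defn}\label{def:adm}
An \emph{admissible presentation} of $X$ consists of the following data.

i) A $G$-stable polynomial subring $S=\CC[s_{1},\ldots,s_{k}]$ of $B$ with $k\geq1$, a nonzero invariant $v\in S$, elements $x_{1},\ldots,x_{p},z$ of $B$, and a monic polynomial $P$ over $S$ of degree $r=pd$, with $p,d\geq2$, such that
\[
B[1/v]=S[1/v][x_{1},\ldots,x_{p},z]/(x_{1}\cdots x_{p}-P(z)).
\]
We require that $G$ permutes the $x_{i}$ transitively, and we write $g(x_{i})=x_{g(i)}$.

ii) A character $\chi$ of $G$ and a nonzero $\kappa\in S$ such that $g(z)=\chi(g)z$ and $g(\kappa)=\chi(g)\kappa$ for all $g\in G$.

iii) A nonzero $\tau\in S$, fixed by the stabilizer of $x_{1}$, such that $v\kappa s_{1}\cdots s_{k}$ divides a power of $\tau$ in $S$.

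iv) A finite set $\Lambda\subset\CC^{*}$ with at least two elements, such that the polynomials $f_{1},\ldots,f_{p}$ defined by
\[
f_{1}=\prod_{\lambda\in\Lambda}(\tau-\lambda),\qquad f_{g(1)}=g(f_{1})
\]
are pairwise comaximal in $S$.
\end{defn}

We fix such a presentation and put
\[
f=f_{1}\cdots f_{p},\qquad\hat{f}_{i}=f/f_{i},\qquad\hat{x}_{i}=\prod_{j\neq i}x_{j}.
\]
By iii), $v\kappa$ is comaximal with $f_{1}$, and hence with every $f_{i}$. With $K=\Frac(S)$, the ring $R=B\otimes_{S}K$ is the one of Subsection \ref{sub:hyp}, and $G$ preserves its filtration. The dimension of $X$ is $n=k+p$.

\begin{thm}\label{thm:criterion}
If $X$ has an admissible presentation, then there is a second action of $G$ on the variety $X$ such that:

1) The two actions agree on $S$, and they are isomorphic on the open subset $\{f\neq0\}$.

2) No nonzero locally nilpotent derivation of $B$ is semi-invariant for the second action.
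\end{thm}

\subsection{A general construction}

Let $\delta_{i}$ be the $K$-derivation of $R$ given by
\[
\delta_{i}(z)=\kappa\hat{x}_{i},\qquad\delta_{i}(x_{i})=\kappa P'(z),\qquad\delta_{i}(x_{j})=0\quad(j\neq i).
\]
It is locally nilpotent and preserves $B[1/v]$. Comparing values on $z$ and on the $x_{j}$ with $j\neq g(i)$, we find $g\delta_{i}g^{-1}=\delta_{g(i)}$. So the automorphisms $\alpha_{i}=\exp(\delta_{i}/f_{i})$ of $B[1/vf]$ satisfy $g\alpha_{i}g^{-1}=\alpha_{g(i)}$. Therefore the $S$-algebra
\begin{equation}\label{eq:A}
A=B[1/f]\cap\bigcap_{i=1}^{p}\alpha_{i}\bigl(B[1/v\hat{f}_{i}]\bigr)
\end{equation}
is $G$-stable.

The open sets $\{f\neq0\}$ and $\{v\hat{f}_{i}\neq0\}$ cover $\Spec(S)$. Any two of them meet in $\{vf\neq0\}$, where all the rings in the intersection \eqref{eq:A} become $B[1/vf]$. Since localization commutes with finite intersections, we obtain
\begin{equation}\label{eq:loc}
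A[1/f]=B[1/f],\qquad A[1/v\hat{f}_{i}]=\alpha_{i}\bigl(B[1/v\hat{f}_{i}]\bigr).
\end{equation}

\begin{prop}\label{prop:trivial}
There is an $S$-automorphism $\Phi$ of $B[1/vf]$ such that $\Phi(B)=A$.
\end{prop}

\begin{proof}
Define $A_{j}$ by \eqref{eq:A}, with $\alpha_{i}$ replaced by the identity for $i>j$. Then $A_{0}=B$ and $A_{p}=A$. We show by induction that $A_{j}$ is the image of $A_{j-1}$ under an $S$-automorphism of $B[1/vf]$.

Put $e=v\hat{f}_{j}$. As above, we have
\[
A_{j-1}[1/e]=B[1/e],\qquad A_{j}[1/e]=\alpha_{j}(B[1/e]),\qquad A_{j-1}[1/f_{j}]=A_{j}[1/f_{j}].
\]
Call the last ring $C$. It is finitely generated by the induction hypothesis, and $C[1/e]=B[1/vf]$ is stable under $\delta_{j}$. So $e^{N}\delta_{j}(C)\subset C$ for some $N$.

Since $e$ and $f_{j}$ are comaximal, there is $c\in S$ with $ce^{N}\equiv1$ modulo $f_{j}$. Put
\[
\psi=\exp\bigl(ce^{N}\delta_{j}/f_{j}\bigr).
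\]
Then $\psi(C)=C$. Moreover $\psi=\alpha_{j}\circ\exp(c'\delta_{j})$ with $c'=(ce^{N}-1)/f_{j}\in S$, so that $\psi(B[1/e])=\alpha_{j}(B[1/e])$. Hence $\psi$ maps $A_{j-1}=C\cap B[1/e]$ onto $A_{j}=C\cap\alpha_{j}(B[1/e])$.
\end{proof}

The second action of Theorem \ref{thm:criterion} will be $g\mapsto\Phi^{-1}g\Phi$. It is isomorphic to the action of $G$ on $A$, with which we work from now on.

\subsection{Leading forms along the regluing divisors}

We put
\[
S'=S[1/v\kappa\hat{f}_{1}],\qquad A'=A\otimes_{S}S',\qquad\varepsilon=f_{1}/\kappa\in S',\qquad x=\hat{x}_{1}=x_{2}\cdots x_{p}.
\]
The nonzero elements of $S$ have degree $0$, so $\gr A'=\gr A\otimes_{S}S'$.

\begin{lem}\label{lem:integral}
The ring $\gr A'$ contains $x_{2},\ldots,x_{p}$ and the elements
\[
\theta=x/\varepsilon,\qquad\xi=x^{r-1}/\varepsilon^{r},\qquad\eta=\varepsilon^{r}x_{1}.
\]
It is integral over $S'[x_{2},\ldots,x_{p},\xi,\eta]$.
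\end{lem}

\begin{proof}
By \eqref{eq:loc}, $A'=S'[x_{2},\ldots,x_{p},y',z']$, where
\[
z'=\alpha_{1}(z)=z+\frac{x}{\varepsilon},\qquad y'=\alpha_{1}(x_{1})=x_{1}+\sum_{j=1}^{r}\frac{x^{j-1}P^{(j)}(z)}{j!\,\varepsilon^{j}}.
\]
Since $\deg x\geq2$, the leading forms of $z'$ and $y'$ are $\theta$ and $\xi$. We have the relations
\begin{equation}\label{eq:rel}
P(z')-xy'=0,\qquad\sum_{j=1}^{r}\frac{(-1)^{j}}{j!}\,\varepsilon^{r-j}x^{j-1}P^{(j)}(z')=\eta-\varepsilon^{r}y'.
\end{equation}
The second one is the Taylor expansion of $x_{1}=P(z'-x/\varepsilon)/x$. It shows that $\eta$ belongs to the subring $E=S'[x,y',z']$ of $A'$. The leading forms $\xi,\eta$ are algebraically independent over $K$, so $E_{0}=S'[y',\eta]$ is a polynomial ring over $S'$. In particular it is normal.

We claim that $E$ is finite over $E_{0}$. View \eqref{eq:rel} as two equations in $x$ and $z'$ with coefficients in $E_{0}$. Their parts of highest total degree in $(x,z')$ are $z'^{\,r}$ and a form congruent to $\pm x^{r-1}$ modulo $z'$. The ideal generated by these two forms contains $z'^{\,r}$ and $x^{r(r-1)}$, and hence all monomials of large total degree. In $E$, every such monomial is therefore an $E_{0}$-linear combination of monomials of smaller total degree. This proves the claim.

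Next we pass to leading forms. Let $R_{0}=K[x,x_{1},z]\supset E$. The ring $\gr R_{0}$ is free over $K[\xi,\eta]=K[x^{r-1},x_{1}]$, with basis the monomials $x^{i}z^{l}$ for $i<r-1$ and $l<r$. By Lemma \ref{lem:basis}, these monomials $e_{1},\ldots,e_{M}$ form a basis of $R_{0}$ over $K[y',\eta]$. For $h\in E\setminus\{0\}$, write $he_{i}=\sum_{j}c_{ij}e_{j}$. The same lemma gives
\[
\deg c_{ij}\leq\deg h+\deg e_{i}-\deg e_{j}.
\]
The characteristic polynomial of $(c_{ij})$ thus yields an equation
\[
h^{M}+b_{1}h^{M-1}+\cdots+b_{M}=0,\qquad\deg b_{j}\leq j\deg h.
\]
It is a power of the minimal polynomial of $h$ over $\Frac(E_{0})$. As $h$ is integral over the normal ring $E_{0}$, all the $b_{j}$ lie in $E_{0}$. The part of degree $M\deg h$ of this equation shows that $\bar{h}$ is integral over $\gr E_{0}=S'[\xi,\eta]$.

Finally, let $\mu$ run over the monomials in $x_{2},\ldots,x_{p}$ which are not divisible by $x$. The decomposition $R=\bigoplus_{\mu}\mu R_{0}$ comes from a partition of the monomial basis of $R$, and $A'=\bigoplus_{\mu}\mu E$. So the leading form of an element of $A'$ is a sum of terms $\mu\bar{h}$ with $h\in E$, and the lemma follows.
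\end{proof}

Geometrically, the relation $x^{r-1}=\varepsilon^{r}\xi$ makes the divisors $\tau=\lambda$ multiple in the graded degeneration. This has the following consequence, in which the group plays no role.

\begin{prop}\label{prop:base}
Let $\partial\neq0$ be any locally nilpotent derivation of $A$, extended to its localization $R$. Then $\bar{\partial}$ is a nonzero homogeneous locally nilpotent $K$-derivation of $\gr R$.
\end{prop}

\begin{proof}
The ring $\gr R$ is the localization of $\gr A$ at $S\setminus\{0\}$. So $\bar{\partial}$ restricts to a nonzero locally nilpotent derivation of $\gr A$, and it is enough to prove that $\bar{\partial}(S)=0$. The kernel $N$ of this restriction is factorially closed. By Definition \ref{def:adm} iii), it is therefore enough to prove that $\tau\in N$.

We have $\gr A\subset F[T]$, where $F=\Frac(N)$ has transcendence degree $n-1$ over $\CC$. Suppose that $\tau$ has degree $\ell>0$ in $T$. Let $\lambda\in\Lambda$, and let $\ord$ be the valuation of $F(T)$ defined by an irreducible factor of $\tau-\lambda$ in $F[T]$. The elements of $S$ which are comaximal with $\tau-\lambda$ have order $0$. So $\ord$ is nonnegative on $\gr A'$, and $\ord(\varepsilon)=\ord(\tau-\lambda)>0$.

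Let $\mathfrak{p}\subset\gr A'$ be the prime ideal of elements of positive order. Since $\mathfrak{p}\cap N=0$, the domain $\gr A'/\mathfrak{p}$ has transcendence degree at least $n-1$. By Lemma \ref{lem:integral}, it is algebraic over the subring generated by the images of the $n+1$ elements
\[
s_{1},\ldots,s_{k},\quad x_{2},\ldots,x_{p},\quad\xi,\quad\eta.
\]
The images of the $s_{j}$ satisfy the nontrivial relation $\tau=\lambda$. Moreover one of $x_{2},\ldots,x_{p}$ lies in $\mathfrak{p}$, because $x^{r-1}=\varepsilon^{r}\xi$. If $\xi$ were in $\mathfrak{p}$, the transcendence degree would be at most $n-2$. Hence $\ord(\xi)=0$, and
\[
(r-1)\ord(x)=r\ord(\tau-\lambda).
\]

So every root of the polynomial $\tau-\lambda\in F[T]$ has multiplicity divisible by $r-1$. This holds for two distinct values of $\lambda$. The derivative $d\tau/dT$ then has at least $2\ell(r-2)/(r-1)\geq\ell$ roots, counted with multiplicity. This is impossible, since its degree is $\ell-1$.
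\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Proposition \ref{prop:trivial} we may replace the second action on $B$ by the action of $G$ on $A$. Assertion 1) follows from \eqref{eq:loc}.

Let $\partial\neq0$ be a semi-invariant locally nilpotent derivation of $A$. Since $G$ preserves the filtration of $R$, the derivation $\bar{\partial}$ is semi-invariant for the induced action on $\gr R$. By Proposition \ref{prop:base}, it is a nonzero homogeneous locally nilpotent $K$-derivation. As $G$ permutes the $x_{i}$ transitively, the integers $\deg_{\bar{\partial}}x_{i}$ are all equal. This contradicts Proposition \ref{prop:cone}.
\end{proof}

\begin{rem}
The group permutes the disjoint divisors $\{f_{i}=0\}$ transitively, so for both actions all the fixed points lie in $\{f\neq0\}$. The two actions therefore have isomorphic fixed loci, with equivariantly isomorphic Zariski neighborhoods.
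\end{rem}

\section{Examples of non-linearizable actions on quadrics}

\subsection{Automorphisms of even order}\label{sub:even}

Let $n\geq3$, let $m\geq2$ be even, and let $\zeta$ be a primitive $m$-th root of unity. We write
\[
Q_{n}=\{zu-x_{1}x_{2}+w_{1}^{2}+\cdots+w_{n-3}^{2}=1\}=\Spec(B).
\]
Let $G$ be generated by the orthogonal transformation $\sigma$ of order $m$ defined by
\[
\sigma(x_{1})=x_{2},\quad\sigma(x_{2})=x_{1},\quad\sigma(z)=\zeta^{-1}z,\quad\sigma(u)=\zeta u,\quad\sigma(w_{j})=w_{j}.
\]
Put $r=2m$ and $t=u-z^{r-1}$, so that $\sigma(t)=\zeta t$. With $S=\CC[t,w_{1},\ldots,w_{n-3}]$, we have
\[
B=S[x_{1},x_{2},z]/(x_{1}x_{2}-P(z)),\qquad P(z)=z^{r}+tz+\sum_{j}w_{j}^{2}-1.
\]
We choose
\[
v=1,\qquad\kappa=t^{m-1},\qquad\tau=t^{m/2}w_{1}\cdots w_{n-3}.
\]
Then $\sigma(\kappa)=\zeta^{-1}\kappa$ and $\sigma(\tau)=-\tau$.

Let $\Lambda\subset\CC^{*}$ be a finite set with $|\Lambda|\geq2$ and $\Lambda\cap(-\Lambda)=\emptyset$. The polynomials $f_{1}=\prod_{\lambda}(\tau-\lambda)$ and $f_{2}=\prod_{\lambda}(-\tau-\lambda)$ are comaximal. We thus have an admissible presentation, with $p=2$ and $d=m$. We denote by $A_{\Lambda}$ the ring \eqref{eq:A}, and by $\sigma_{\Lambda}=\Phi^{-1}\sigma\Phi$ the resulting automorphism of $Q_{n}$. Its conjugacy class does not depend on the choice of $\Phi$.

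\begin{thm}\label{thm:even}
The automorphism $\sigma_{\Lambda}$ of $Q_{n}$ has order $m$ and is not linearizable.
\end{thm}

\begin{proof}
It has order $m$ by construction. By Theorem \ref{thm:criterion} it has no nonzero semi-invariant locally nilpotent derivation. Every orthogonal transformation of finite order has one, by Lemma \ref{lem:linear}.
\end{proof}

\begin{example}
For $n=3$ and $m=2$, the quadric is $\mathrm{SL}_{2}(\CC)=\{zu-x_{1}x_{2}=1\}$, and $\tau=t=u-z^{3}$. Take $\Lambda=\{1,2\}$. The involution $\sigma_{\Lambda}$ is isomorphic to
\[
(x_{1},x_{2},z,u)\mapsto(x_{2},x_{1},-z,-u)
\]
outside the four surfaces $t=\pm1,\pm2$, and it has exactly two fixed points. Since it is not linearizable, it is not conjugate to a tame automorphism, by \cite{BFL}.
\end{example}

\subsection{Arbitrary finite groups}

\begin{thm}\label{thm:all}
Let $G$ be a finite group of order $p\geq2$ and let $n\geq2p+2$. Then $G$ has a faithful non-linearizable action on $Q_{n}$.
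\end{thm}

\begin{proof}
Put $l=n-2p-2$ and write
\[
Q_{n}=\Bigl\{uv+z^{2}+\sum_{i=1}^{p}(x_{i}^{2}+y_{i}^{2})+\sum_{j=1}^{l}w_{j}^{2}=1\Bigr\}=\Spec(B).
\]
Identify $\{1,\ldots,p\}$ with $G$. Let $G$ permute the $x_{i}$ and the $y_{i}$ by left translation of the indices, and fix the other coordinates.

Put $r=2p$ and $t=x_{1}\cdots x_{p}-z^{r}$, and let $S=\CC[t,v,y_{1},\ldots,y_{p},w_{1},\ldots,w_{l}]$. After inverting $v$ we can eliminate $u$. So $S$ is a polynomial ring, and
\[
B[1/v]=S[1/v][x_{1},\ldots,x_{p},z]/(x_{1}\cdots x_{p}-z^{r}-t).
\]
The polynomial
\[
\Delta=tv\prod_{i}y_{i}\prod_{j}w_{j}\prod_{i\neq i'}(y_{i}-y_{i'})(y_{i}-2y_{i'}),
\]
where the last product runs over ordered pairs, is $G$-invariant. Take $\kappa=1$, $\tau=y_{1}\Delta$ and $\Lambda=\{1,2\}$, so that $f_{i}=(y_{i}\Delta-1)(y_{i}\Delta-2)$. At a common zero of $f_{i}$ and $f_{i'}$ with $i\neq i'$, we would have $\Delta\neq0$ and $y_{i}/y_{i'}\in\{1,2,1/2\}$, which is contradictory. So the presentation is admissible.

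Consider the action given by Theorem \ref{thm:criterion}. On $\{f\neq0\}$ it is isomorphic to the linear action above, so it is faithful. The fixed locus of the linear action is a quadric of dimension $l+4$ contained in $\{f\neq0\}$. Hence the fixed locus of the new action has dimension at least $2$. If this action were linearizable, Lemma \ref{lem:linear} would contradict Theorem \ref{thm:criterion}.
\end{proof}

\section{Conjugacy classes}

We keep the notation of Subsection \ref{sub:even}. We show that the regluing divisors can be recovered from $\sigma_{\Lambda}$.

\begin{lem}\label{lem:reduced}
Let $\pi\in S$ be irreducible, let $\mathcal{O}=S_{(\pi)}$, and let $H=\gr A_{\Lambda}\otimes_{S}\mathcal{O}$. Then $H/\pi H$ is reduced if and only if $\pi$ does not divide $f_{1}f_{2}$.
\end{lem}

\begin{proof}
If $\pi$ does not divide $f_{1}f_{2}$, then $H=\mathcal{O}[x_{1},x_{2},z]/(x_{1}x_{2}-z^{r})$ by \eqref{eq:loc}, and $H/\pi H$ is a domain.

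Otherwise we may assume, after applying $\sigma$, that $\pi$ divides $f_{1}$. Then $S'\subset\mathcal{O}$. Since $\tau$ is a monomial and $0\notin\Lambda$, the polynomial $f_{1}$ is squarefree, so $\varepsilon$ is a uniformizer of $\mathcal{O}$. By Lemma \ref{lem:integral} and the relation $x_{2}^{r-1}=\varepsilon^{r}\xi$, the ring $H$ is integral over the polynomial ring $\mathcal{O}[\xi,\eta]$.

The element $\theta\in H$ satisfies $\theta^{r-1}=\varepsilon\xi\in\pi H$. On the other hand, $(\theta/\varepsilon)^{r-1}=\varepsilon^{2-r}\xi$ is not integral over $\mathcal{O}[\xi,\eta]$, so $\theta\notin\pi H$. Thus $H/\pi H$ is not reduced.
\end{proof}

\begin{thm}\label{thm:moduli}
If $\sigma_{\Lambda}$ and $\sigma_{\Lambda'}$ are conjugate in $\Aut(Q_{n})$, then
\[
\Lambda'\cup(-\Lambda')=c\,\bigl(\Lambda\cup(-\Lambda)\bigr)\quad\text{for some }c\in\CC^{*}.
\]
\end{thm}

\begin{proof}
By assumption there is an isomorphism of $\CC$-algebras $\varphi:A_{\Lambda'}\rightarrow A_{\Lambda}$ which commutes with $\sigma$. Choose $s\in S\setminus\{0\}$ such that $s\delta_{2}$ preserves $A_{\Lambda'}$. Then $\partial=\varphi\circ(s\delta_{2})\circ\varphi^{-1}$ is a nonzero locally nilpotent derivation of $A_{\Lambda}$. By Propositions \ref{prop:base} and \ref{prop:cone}, $\ker\bar{\partial}=K[x_{j}]$ for some $j\in\{1,2\}$.

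1) \emph{We have $\varphi(S)=S$.} Let $h\in\varphi(S)$ be nonzero. Both $h$ and $\sigma(h)$ are killed by $\partial$, so $\bar{h}$ and $\sigma(\bar{h})$ lie in $K[x_{j}]$. Since $\sigma$ exchanges $x_{1}$ and $x_{2}$, this forces $\deg h=0$. Now $A_{\Lambda}\cap K=S$, because $A_{\Lambda}=\Phi(B)$ and $1$ is part of a basis of $B$ over $S$. So $h\in S$. The same argument applies to $\varphi^{-1}$. In particular $\varphi$ extends to an automorphism of $R$ which preserves $K$.

2) \emph{The automorphism $\varphi$ preserves the filtration of $R$.} The element $\varphi(x_{1})$ is killed by $\partial$ and does not lie in $K$. Its leading form is therefore a multiple of $x_{j}^{e}$ by an element of $K^{*}$, for some $e\geq1$. Since $\varphi(x_{2})=\sigma(\varphi(x_{1}))$, the leading forms of $\varphi(x_{1})$ and $\varphi(x_{2})$ generate $K[x_{1}^{e},x_{2}^{e}]$. By Lemma \ref{lem:basis}, $R$ is free of rank $re^{2}$ over $K[\varphi(x_{1}),\varphi(x_{2})]$. But this ring is the image under $\varphi$ of $K[x_{1},x_{2}]$, over which $R$ has rank $r$. So $e=1$.

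Applying $\varphi$ to the relation $x_{1}x_{2}=P(z)$ now gives $\deg\varphi(z)=1$. Hence $\varphi$ does not increase degrees. By symmetry, neither does $\varphi^{-1}$.

3) \emph{Conclusion.} By 1) and 2), $\varphi$ induces an isomorphism $\gr A_{\Lambda'}\simeq\gr A_{\Lambda}$ which extends $\varphi|_{S}$. By Lemma \ref{lem:reduced}, it maps the squarefree polynomial $\prod_{\lambda'\in\Lambda'}(\tau^{2}-\lambda'^{\,2})$ to a scalar multiple of $\prod_{\lambda\in\Lambda}(\tau^{2}-\lambda^{2})$. It remains to show that $\varphi(\tau)=c\tau$ for some $c\in\CC^{*}$.

If $n=3$, then $\varphi$ restricts to an affine automorphism of $S=\CC[t]$ commuting with $t\mapsto\zeta t$, so it is a homothety. If $n\geq4$, then $\tau-\mu$ is irreducible for every $\mu\in\CC^{*}$, since it has degree one in $w_{1}$ with coprime coefficients. Comparing irreducible factors gives $\varphi(\tau)=c\tau+c'$ with constants $c\neq0$ and $c'$. Finally $\sigma(\tau)=-\tau$ gives $c'=0$.
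\end{proof}

Take $\Lambda=\{1,\lambda\}$ with $\lambda>1$ real. By Theorems \ref{thm:even} and \ref{thm:moduli}, the automorphisms $\sigma_{\Lambda}$ are non-linearizable and pairwise non-conjugate. Together with Theorem \ref{thm:all}, this proves the theorem stated in the introduction.

\end{document}
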